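\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{A\arabic{ass}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf Universal bounds and scalings for large non-product-form networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $n$ FIFO queues, with Markovian routing and general service
times, has as a rule no product form. We prove that the product-form
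formula nevertheless gives the order of its congestion. In an open network
with loads $\rho_i$, the mean number of customers lies between
$c\sum\rho_i/(1-\rho_i)$ and $C\sum1/(1-\rho_i)$. The constants depend
only on moments of the normalized service times, and not on $n$, the
routing or the loads. A moment of order greater than $3$ is assumed, and
the exponent $3$ cannot be lowered. Similar bounds hold for closed
networks. They show that the criterion for saturation at a finite density
of customers is the same as for exponential servers.
\end{abstract}

\section{Introduction}

Large communication and production systems are often dimensioned with
formulas which are exact only for exponential servers. This practice raises
a simple question:

\begin{quote}\em
Keep the routing and the mean service times of a network, but change the
service distributions. Can the number of customers needed to sustain a given
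throughput change by a factor which grows with the size or the load of the
network?
\end{quote}

For {\em product-form\/} networks, the relation between size, population and
throughput is well understood. Malyshev and Yakovlev~\cite{MY} found a
critical density of customers above which a closed Jackson network
saturates. Fayolle and Lasgouttes~\cite{FL} constructed {\em critical
sequences\/} for general families of such networks, without any convergence
hypothesis, and singled out non-product-form networks as the next problem.
Both studies start from the explicit invariant measure.

For general service times, Kingman's bound~\cite{Kin} settles the case of one
queue. Heavy traffic theory~\cite{GZ,BL,DGX,GCD} deals with a fixed network,
and its constants depend on the routing matrix. Estimates uniform in the
size are known for particular topologies, such as identical queues in
series~\cite{Mar}, trees~\cite{Mit} or the symmetric complete
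graph~\cite{PRSV}. The results closest to ours are one-sided comparisons
with the exponential network. Righter and Shanthikumar~\cite{RS} show that
service times with increasing likelihood ratio make the population smaller,
and that those with decreasing likelihood ratio make it larger; see
also~\cite{HW} for constant service times. These comparisons allow any
routing, but they depend on the shape of the distribution: as shown
in~\cite{RS}, the underlying ordering of departures already fails for
increasing hazard rates.

We obtain bounds in both directions, for every routing matrix and all
subcritical loads, under moment conditions alone. For an open network in
equilibrium they give
\begin{equation}\label{eq:main}
 c\sum_{i=1}^n\frac1{1-\rho_i}\;\le\;\sum_{i=1}^n\EE(1+Q_i)
 \;\le\;C\sum_{i=1}^n\frac1{1-\rho_i},
\end{equation}
which is Jackson's formula when $c=C=1$. To our knowledge, neither
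inequality was known with constants independent of the network. The method
uses product-form processes as auxiliary objects and transfers their
properties to the real network by {\em convexity}.

Section~\ref{sec:model} defines the model and outlines the argument. The two
halves of~\eqref{eq:main} are proved in Section~\ref{sec:open}. Closed
networks and critical sequences are treated in Section~\ref{sec:scal}.
Section~\ref{sec:ass} shows that the hypotheses are close to optimal, and
Sections~\ref{sec:appl} and~\ref{sec:rem} give applications and open
questions. Two technical propositions are proved in the Appendix.

\section{Mathematical model and outline of the results}\label{sec:model}

There are $n$ single-server FIFO queues. Service times at queue $i$ are
independent copies of $S_i/\mu_i$, where $S_i>0$ and $\EE S_i=1$. A customer
leaving $i$ joins $j$ with probability $p_{ij}$, and
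$P=(p_{ij})_{1\le i,j\le n}$. The number of customers at queue $i$ at time
$t$ is $Q_i(t)$. We write $|z|=\sum_i|z_i|$.

Until Section~\ref{sec:scal} the network is {\em open}. Customers arrive
from outside at queue $i$ as a Poisson process of rate $\alpha_i\ge0$, and
$P$ has spectral radius less than $1$. Arrivals, service times and routing
decisions are independent. Let
\[
 R=I-P^{\mathsf T},\qquad \lambda=R^{-1}\alpha,\qquad
 \rho_i=\lambda_i/\mu_i,\qquad \eps_i=1-\rho_i,
\]
and suppose that $0<\rho_i<1$. When the $S_i$ have finite variance, the
network is ergodic and $\EE|Q(t)|$ converges to the stationary mean
population, denoted by $\bar Q$ (Dai and Meyn~\cite{DM}).

\begin{ass}\label{A1}
For some $A<\infty$ and $\beta>0$, $\EE S_i^{3+\beta}\le A$ for all $i$.
\end{ass}

\begin{ass}\label{A2}
$\operatorname{Var}S_i\ge1/A$ for all $i$.
\end{ass}

\noindent{\bf Remark\ } The letters $c$ and $C$ denote positive constants
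which may change from line to line and depend {\em only\/} on $A$ and
$\beta$.

\subsection{Preliminaries}

The outside is treated as a node $0$, with $\lambda_0=\sum_i\alpha_i$,
$p_{0j}=\alpha_j/\lambda_0$, $p_{00}=0$ and $p_{i0}=1-\sum_{j\ge1}p_{ij}$.
This defines an irreducible {\em routing chain\/} on $\{0,\dots,n\}$, with
invariant measure $(\lambda_0,\dots,\lambda_n)$. The unit vectors of $\RR^n$
are $e_1,\dots,e_n$, and $e_0=0$.

The first lemma is classical (see~\cite{BF}) and also applies to closed
networks.

\begin{lem}\label{lem:mono}
Fix the external arrivals and, at each queue, the sequences of service times
and of routing decisions. If service times are lengthened, servers are
stopped for a while, or customers are held before joining a queue, then no
departure from any queue occurs earlier. In particular the population, held
customers included, is at all times at least as large as before.
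\end{lem}

\begin{proof}
Argue by induction on the departures of the slower system, in chronological
order. When the $l$-th service at queue $i$ starts there, this queue has
received $l$ customers and completed $l-1$ services. By the induction
hypothesis, both facts are already true in the faster system.
\end{proof}

Besides Jackson networks, two product-form processes will be used. The first
is a network with signals in the sense of~\cite{CMP}. The second is a
variant of the transport models of~\cite{Bal,EMZ}.

\begin{lem}\label{lem:pf}
\begin{enumerate}
\item Let $r_0=1$ and $0<r_i<1$ for $i\ge1$. For $z\in\NN^n$ and
$0\le i\le n$, run the routing chain from $i$, for at least one step, until
it reaches $0$ or a node $j$ with $(z+e_i)_j>0$. Call this node $K'_i(z)$.
The process which jumps from $z$ to $z+e_i-e_{K'_i(z)}$ at rate
$\lambda_ir_i$ has the invariant law $\pi(z)=\prod_{i\ge1}(1-r_i)r_i^{z_i}$.
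\item Let $\pi$ be a positive probability on $\ZZ^n$ and $\nu$ a finite
measure on $\ZZ$. The process which jumps from $z$ to $z-ye_i+ye_j$ at rate
\[
 \lambda_ip_{ij}\,\nu(y)\,\pi(z-ye_i)/\pi(z),\qquad 0\le i,j\le n,\quad y\in\ZZ,
\]
has the invariant law $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $P_u$ be the routing chain watched on $\{0\}\cup\{j:u_j>0\}$. The
restriction of $\lambda$ to this set is invariant for $P_u$. The probability
flux from $u-e_i$ to $u-e_j$ is $\pi(u)\lambda_iP_u(i,j)$. Taking $u=z+e_j$
and summing over $i$ and $j$, the flux into $z$ is
$\sum_j\lambda_j\pi(z+e_j)$, which is the flux out of $z$.

(ii) The fluxes into and out of $z$ are both equal to
$\sum_{j,y}\lambda_j\nu(y)\pi(z-ye_j)$. Their sum over $z$ is finite, which
excludes explosion.
\end{proof}

\subsection{Informal description of the method}

For the {\em upper bound\/} (Theorem~\ref{thm:up}), the population is
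dominated by a sublinear functional of the noise which drives the network.
This functional is a dual form of the reflection map of Harrison and
Reiman~\cite{HR}. Sublinearity allows us to split the noise into pieces, in
particular according to the size of the service times, as Martin~\cite{Mar}
does for queues in series. Each piece is a conditional expectation of the
noise of a product-form process, whose mean is explicit.

For the {\em lower bound\/} (Theorem~\ref{thm:low}), the value function of a
Jackson network is evaluated along the real trajectory, as in the Markov
reward approach to perturbation bounds~\cite{vD}. The main structural fact
is that this function has a positive semidefinite discrete Hessian, for any
routing. It is obtained by value iteration, a technique used in~\cite{WS}
for cycles of queues. Extra randomness can then only increase the value.

A {\em closed\/} network is finally regarded as an open one with a very small
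leak (Theorem~\ref{thm:closed}).

\section{Bounds for open networks}\label{sec:open}

In this section the network starts empty and $T$ is a fixed horizon.

\subsection{Upper bound}

Let $\mathcal W$ be the set of Lipschitz functions $w:[0,T]\to[0,1]^n$ such
that, with $v=(I-P)w$,
\[
 w_i(T)=1,\qquad 0\le w_i'\le2\lambda_iv_i\quad\text{a.e.}
\]
For a process $X$ in $\RR^n$ with integrable variation, and for
$\delta\in\RR_+^n$, put
\[
 \Psi(X,\delta)=\EE\sup_{w\in\mathcal W}
 \Bigl\{\int_0^Tw\cdot dX-\int_0^Tv\cdot\delta\,dt\Bigr\}.
\]
Note that $\int w\cdot d(R\xi)=\int v\cdot d\xi$, and that $v_i$ takes values
in $[0,1]$ and has total variation at most $2$. Hence:
\begin{itemize}
\item[(a)] $\Psi$ is positively homogeneous and subadditive in $(X,\delta)$,
and nonincreasing in $\delta$;
\item[(b)] $\Psi(\EE[X|\mathcal G],\delta)\le\Psi(X,\delta)$ for any
$\sigma$-field $\mathcal G$;
\item[(c)] if $d\xi\le d\xi'$, then $\Psi(R\xi,\delta)\le\Psi(R\xi',\delta)$;
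\item[(d)] if $\xi(0)=0$ and $|\xi_i(t)|\le b_i$, then
$\Psi(R\xi,0)\le3\sum_ib_i$.
\end{itemize}

Below, $\wt\Pi$ is the compensated version of a Poisson process $\Pi$, and
$\|\eta\|$ is the mass of a measure $\eta$.

\begin{pro}\label{pro:noise}
Let $\delta_i=\lambda_i\kappa_i$, with $0<\kappa_i\le1$.
\begin{enumerate}
\item If $\Pi_{ij}$, $0\le i,j\le n$, are independent Poisson processes with
rates at most $2\lambda_ip_{ij}$, then
\[
 \Psi\Bigl(\sum_{i,j}(e_j-e_i)\wt\Pi_{ij},\,\delta\Bigr)\le C\sum_i1/\kappa_i.
\]
\item Let $\eta_{i,k}$, $1\le i\le n$, $k\ge0$, be independent finite
positive random measures on $\RR_+$ such that, as measures,
\begin{equation}\label{eq:eta}
 \sum_k\EE\bigl[(1+\|\eta_{i,k}\|)^{2+\beta}\eta_{i,k}\bigr]\le C_0\lambda_i\,dt.
\end{equation}
If $d\xi_i=\sum_k(\eta_{i,k}-\EE\eta_{i,k})$, then
$\Psi(\pm R\xi,\delta)\le C_1\sum_i1/\kappa_i$, where $C_1$ depends only on
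$C_0$ and $\beta$.
\end{enumerate}
\end{pro}

\begin{proof}
See Appendix~\ref{app:noise}.
\end{proof}

\begin{thm}\label{thm:up}
Under~\ref{A1}, for every $T$,
\[
 \EE|Q(T)|\le C\sum_{i=1}^n\frac1{1-\rho_i},
\]
and the same bound holds for $\bar Q$.
\end{thm}

\begin{proof}
{\em Step 1: slowing down.} Scale up the service times of the queues with
$\rho_i<1/2$, so that their load becomes $1/2$. Next replace $S_i$ by
$\max(S_i,\eps_i/4)$ and renormalize; this leaves at least three quarters of
$\eps_i$. Finally, send the output of each queue $i$ to a new exponential
queue of rate $2\lambda_i$, called its {\em gate}, which performs the
routing. These changes multiply $\sum1/\eps_i$ and $A$ by bounded factors.
By Lemma~\ref{lem:mono}, it suffices to treat the new network, for which we
keep the same notation. In it, $\mu_i\le2\lambda_i$ for all $i$, and a queue
which is not a gate has a deterministic successor and satisfies
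$S_i\ge\eps_i/5$. Let $\delta=\mu-\lambda$, so that
$\delta_i=\mu_i\eps_i\ge\lambda_i\eps_i$.

\smallskip
{\em Step 2: duality.} Generate the external arrivals and the moves out of
the gates by Poisson clocks $\Pi_{ij}$ of rates $\mu_ip_{ij}$, with
$\mu_0=\lambda_0$. Let
\[
 X^0(t)=\sum_{i,j}(e_j-e_i)\int_0^t\ind{Q_i(s-)>0}\,d\wt\Pi_{ij}(s),
\]
where $i$ is a gate or $0$, and the indicator is $1$ for $i=0$. If $i$ is not
a gate, let $D_i$ count its departures and put
$d\xi_i=\mu_i\ind{Q_i>0}dt-dD_i$. For a gate, put $\xi_i=0$. With
$X=X^0+R\xi$ and $dY_i=\mu_i\ind{Q_i=0}dt$, we have
\[
 Q(t)=X(t)-R\delta t+RY(t).
\]

Solve backwards the linear equations
\[
 w_i(T)=1,\qquad w_i'=\mu_iv_i\ind{Q_i=0},\qquad v=(I-P)w.
\]
In reversed time, $v$ starts from a nonnegative vector and obeys a linear
system with nonnegative off-diagonal coefficients. Thus $v\ge0$,
$w=(I-P)^{-1}v\ge0$, and $w\in\mathcal W$. Since $Q\cdot w'=0$, integration by
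parts gives
\[
 |Q(T)|=\int w\cdot dX-\int v\cdot\delta\,dt+\sum_i\int w_i'\,dt.
\]
Therefore
\begin{equation}\label{eq:dual}
 \EE|Q(T)|\le n+\Psi(X^0,\delta/2)+\Psi(R\xi,\delta/2).
\end{equation}
Given the trajectory of the network, the points of $\Pi_{ij}$ falling in idle
periods of $i$ are still Poisson. So $X^0$ is a conditional expectation of
$\sum(e_j-e_i)\wt\Pi_{ij}$. By (b) and Proposition~\ref{pro:noise}(i),
$\Psi(X^0,\delta/2)\le C\sum1/\eps_i$.

\smallskip
{\em Step 3: the service noise.} Consider a queue which is not a gate. Drop
its index and take $1/\mu$ as the unit of time. Without changing the law of
the network, let the services which start in $[k,k+1)$ use the successive
terms of a separate i.i.d.\ sequence $S_{k,1},S_{k,2},\dots$ Their number
$l_k$ satisfies
\[
 l_k\le\bar l_k:=\min\{l:S_{k,1}+\dots+S_{k,l}\ge1\}\le5/\eps+1.
\]
Since $\PP(S\ge1/2)\ge c$, the variable $\bar l_k$ has a geometric tail. By
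Wald's identity, $S^*_k:=S_{k,\bar l_k}$ satisfies
$\EE(S^*_k)^{3+\beta}\le C$.

Let $b=C_2/\eps$, with $C_2\ge1$ to be chosen, and $\hat S=S\ind{S\le b}$.
Let $U_k$ be the Lebesgue measure on $[k,k+1)$. Let $\eta_k$ be the Lebesgue
measure on $[k,k+1+S^*_k]$ if $S^*_k>b$, and $0$ otherwise. Put
\[
 y_k=\sum_{l\le l_k}(\hat S_{k,l}-\EE\hat S),\qquad
 \bar y_k=\sum_{l\le\bar l_k}(\hat S_{k,l}-\EE\hat S).
\]
Let $W(t)$ be the time spent before $t$ on services of length at most $b$,
and
\[
 d\zeta=\Bigl(dW-\sum_k\sum_{l\le l_k}\hat S_{k,l}\,U_k\Bigr)
        +\Bigl(\sum_kl_kU_k-dD\Bigr).
\]
The integrals of the two brackets over $[0,t]$ are bounded in absolute value
by $2b+1$ and $5/\eps+2$. A service longer than $b$ which starts in $[k,k+1)$
must be $S_k^*$. Since $\EE\hat S\le1$, it follows that
\begin{equation}\label{eq:split}
 d\xi\le d\zeta+\sum_ky_kU_k+\sum_k(\eta_k-\EE\eta_k)+\sum_k\EE\eta_k.
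\end{equation}

We apply (a) and (c) to this decomposition, made at all these queues
together, and allot $0$, $\delta/4$, $\delta/8$, $\delta/8$ to the four terms.
The first contributes at most $C\sum1/\eps_i$, by (d).

Given the trajectory, the unused $S_{k,l}$ are still i.i.d. By Wald's identity,
$y_k$ is then the conditional expectation of $\bar y_k$, and (b) allows us to
replace $y_k$ by $\bar y_k$. The $\bar y_k$ are centred and independent, over
all intervals and queues, and $|\bar y_k|\le1+S_k^*+\bar l_k$. So both
families $\bar y_k^{\,+}U_k$ and $\bar y_k^{\,-}U_k$
satisfy~\eqref{eq:eta}. The $\eta_k$ also do, since for them the left side
of~\eqref{eq:eta} has density at most $\EE(2+S^*)^{3+\beta}$.
Proposition~\ref{pro:noise}(ii) thus bounds the second and third
contributions by $C\sum1/\eps_i$.

The last term of~\eqref{eq:split} has density at most
$\EE[(2+S^*)\ind{S^*>b}]$, which is less than $\eps/8$ for a large enough
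constant $C_2$. Its contribution is then nonpositive, and~\eqref{eq:dual}
gives the result.
\end{proof}

\subsection{Lower bound}

The reference system is a Jackson network in which each real customer is
replaced by $N$ small ones. In the next statement, $q$ stands for the real
queue lengths, and $y_i$ for the amount of service by which the reference is
ahead at queue $i$. For a function of $y$, write
\[
 \Delta_i^xf(y)=f(y+xe_i)+f(y-xe_i)-2f(y).
\]

\begin{pro}\label{pro:ref}
Let $N$, $x$ and $L_i>2x$ be positive integers, and $\gamma>0$. Suppose that
$\eps_i\le\min(1/4,8\gamma x)$ for all $i$. There is a function $f_t(q,y)$ on
$[0,T]\times\NN^n\times\prod_i[0,L_i]$, smooth in $t$, continuous and
piecewise multilinear in $y$, of at most linear growth in $q$, with the
following properties.
\begin{enumerate}
\item It is convex and nonincreasing in each $y_i$.
\item If $q_i\ge1$ and $y_i\ge1$, then
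$\sum_{j=0}^np_{ij}f_t(q-e_i+e_j,y-e_i)\ge f_t(q,y)$.
\item If $x\le y_i\le L_i-x$ for all $i$, then
\begin{multline*}
 \partial_tf_t(q,y)+\sum_i\alpha_i[f_t(q+e_i,y)-f_t(q,y)]\\
 \ge\sum_i\mu_i\Bigl\{(1+\eps_i)N[f_t(q,y)-f_t(q,y+e_i/N)]
   +\gamma\Delta_i^xf_t(q,y)\Bigr\}.
\end{multline*}
\item $f_T(q,y)\le N|q|+N\sum_i(L_i+8\gamma x^2/\eps_i)$, and
$\displaystyle\liminf_{T\to\infty}\,\inf_yf_0(0,y)\ge\sum_i\frac1{4\eps_i}$.
\end{enumerate}
\end{pro}

\begin{proof}
See Appendix~\ref{app:ref}.
\end{proof}

\begin{thm}\label{thm:low}
Under~\ref{A1} and~\ref{A2},
\[
 \bar Q\ge c\sum_{i=1}^n\frac{\rho_i}{1-\rho_i}.
\]
\end{thm}

\begin{proof}
Let $\eps_0$ be a small constant. Since $\bar Q\ge\sum\rho_i$, it is enough
to prove that $\bar Q\ge c\sum_{\eps_i\le\eps_0}1/\eps_i$. Give zero service
times to the queues with $\eps_i>\eps_0$. The other queues then form a
network of the same type, with unchanged flows $\lambda_i$. By
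Lemma~\ref{lem:mono}, we may therefore assume that all $\eps_i\le\eps_0$.
Put $s_i=1+\eps_i$ and $k_i=\lceil\eps_i^{-3/4}\rceil$.

\smallskip
{\em Step 1: signs and groups.} There is a constant $a\in(0,1/4]$ such that
each $S_i$ can be coupled with a fair sign $\sigma=\pm1$ satisfying
\[
 \EE[s_i(1-S_i)\,|\,\sigma]=a\sigma.
\]
Indeed, let $\sigma=1$ on the lower half of the distribution. This gives the
coefficient $s_i\EE|S_i-\operatorname{med}S_i|$, which is at least
$(\operatorname{Var}S_i)^2/(2\EE|S_i-1|^3)$. An independent random flip
reduces it to $a$.

Divide the services of queue $i$ into consecutive groups of $k=k_i$, and
measure their durations in units of $1/\mu_i$. When the total duration of a
group exceeds $2k$, shorten its services proportionally so that the total is
$2k$. This is again allowed by Lemma~\ref{lem:mono}. Let $\Theta\le2k$ be the
resulting duration of a group and $\sigma_1,\dots,\sigma_k$ the signs of its
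services. Given the signs, the original service times are independent, with
means at most $5/4$ and bounded third moments. By the
Marcinkiewicz--Zygmund inequality, the conditional mean of the amount removed
is at most $Ck^{3/2}/k^2$. Hence, for small $\eps_0$,
\begin{equation}\label{eq:group}
 \EE[k-s_i\Theta\,|\,\sigma_1,\dots,\sigma_k]
 \le a\sum_{l\le k}\sigma_l-\eps_ik+Ck^{-1/2}\le a\sum_{l\le k}\sigma_l.
\end{equation}

\smallskip
{\em Step 2: a test process.} Apply Proposition~\ref{pro:ref} with
\[
 N=\lceil16e^3/a^2\rceil,\qquad x=20,\qquad\gamma=e^{-13}/N,\qquad
 L_i=10k_i+70.
\]
The service times of a group are revealed when the previous group ends. At
time $t$, let $\Theta_i$ be the duration of the current group at queue $i$,
$\tau_i$ the work already done on it, and $d_i$ the number of its completed
services. Put
\[
 y_i=k_i-d_i-s_i(\Theta_i-\tau_i)\in[-4k_i,k_i].
\]

For each queue take auxiliary variables, independent of each other and of the
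network: fair signs $\sigma_l$, a uniform variable $U$ on $[0,1]$, and a
variable $J_i$ whose density $\varphi(u)$ is proportional to
$e^{-|u|}\ind{|u|\le15}$. On its support,
$e^{-|u|}/2\le\varphi(u)\le e^{-|u|}$. With $l=\lfloor\tau/2\rfloor$, let
\[
 H_i(\tau)=\sigma_1+\dots+\sigma_l+\ind{U\le\tau/2-l}\,\sigma_{l+1}.
\]
Writing $\EE'$ for the average over the auxiliary variables, define
\[
 \Phi(t)=\EE'f_t\Bigl(Q(t),\bigl(L_i/2+y_i+aH_i(\tau_i)+J_i\bigr)_{i\le n}\Bigr).
\]
The second argument always lies in $\prod_i[x,L_i-x]$. We claim that $\Phi$
is a submartingale.

\smallskip
{\em Step 3: departures.} Simultaneous departures are treated one at a time.
At a departure from $i$, the coordinate $y_i$ drops by $1$ and the customer
is routed. By (ii), the mean jump of $\Phi$ is nonnegative. If this departure
ends a group, then $y_i+aH_i=aH_i(\Theta_i)$ is next replaced by
$k_i-s_i\Theta'$, where $\Theta'$ is the duration of the new group. For a
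convex nonincreasing $\psi$, Jensen's inequality and~\eqref{eq:group} give
\[
 \EE\,\psi(k_i-s_i\Theta')\ge\EE'\psi\Bigl(a\sum_{l\le k_i}\sigma_l\Bigr)
 \ge\EE'\psi\bigl(aH_i(\Theta_i)\bigr).
\]
By (i), this jump also has a nonnegative mean.

\smallskip
{\em Step 4: drift.} The time derivative of $f$ and the external arrivals
contribute at least the average of the right side of (iii). The term of an
idle queue in this sum is nonnegative by (i). For a busy queue $i$ we must
add the effect of $\tau_i$, which grows at rate $\mu_i$.

Fix $\sigma_1,\dots,\sigma_l$ for this queue and average over the auxiliary
variables of the others. Then $f_t$ becomes a convex function $\psi$ of its
$i$-th coordinate, whose origin we place at
$L_i/2+y_i+a(\sigma_1+\dots+\sigma_l)$. Let
$\hat J=J_i+a\ind{U\le\tau_i/2-l}\sigma_{l+1}$, with density $\hat\varphi$.
The total contribution of queue $i$, divided by $\mu_i$, is
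\[
 \EE'\Bigl\{s_i\psi'(\hat J)-s_iN[\psi(\hat J+1/N)-\psi(\hat J)]
 +\tfrac14\Delta^a\psi(J_i)+\gamma\Delta^x\psi(\hat J)\Bigr\}.
\]
Here the first term comes from $y_i$ and the third from the law of
$H_i(\tau_i)$. This expression equals $\int\Gamma(u)\,\psi''(du)$, where
\begin{multline*}
 \Gamma(u)=-s_iN\int_0^{1/N}(1/N-r)\hat\varphi(u-r)\,dr\\
 +\tfrac14\EE'(a-|u-J_i|)^++\gamma\,\EE'(x-|u-\hat J|)^+.
\end{multline*}
The first term of $\Gamma$ is at least $-N^{-1}e^{2-|u|}\ind{|u|\le17}$. For
$|u|\le15$, the second is at least $a^2e^{-1-|u|}/16$. For $|u|\le17$, the
third is at least $\gamma(20-17-\EE'|\hat J|)\ge\gamma$. By the choice of $N$
and $\gamma$, we get $\Gamma\ge0$ everywhere, which proves the claim.

\smallskip
{\em Step 5: conclusion.} We have $8N\gamma x^2=3200e^{-13}<1/12$, and
$NL_i\le1/(12\eps_i)$ for small $\eps_0$. Let $T\to\infty$ in
$\EE\Phi(T)\ge\EE\Phi(0)$. By (iv),
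\[
 N\bar Q+\sum_i\frac1{6\eps_i}\ge\sum_i\frac1{4\eps_i}.\qedhere
\]
\end{proof}

\section{Scaling}\label{sec:scal}

Let now $P$ be stochastic and irreducible, with invariant probability $\pi$,
and let $m\ge1$ customers circulate. The number $D_i(t)$ of departures from
queue $i$ satisfies $D_i(t)/t\to\theta(m)\pi_i$, almost surely and in mean,
whatever the initial positions of the customers~\cite{BFM}. The {\em
throughput\/} $\theta(m)$ is nondecreasing in $m$~\cite{AW}. The utilization
of server $i$ is
\[
 \rho_i=\theta(m)\pi_i/\mu_i\le1.
\]

\begin{thm}\label{thm:closed}
Under~\ref{A1} and~\ref{A2}, every closed network satisfies
\begin{equation}\label{eq:closed}
 c\sum_{i=1}^n\frac{\rho_i}{1-\rho_i+1/m}\;\le\;m\;\le\;
 C\sum_{i=1}^n\frac1{1-\rho_i+1/m}.
\end{equation}
The second inequality requires only~\ref{A1}.
\end{thm}

\begin{proof}
For $0<\theta'<\min_i\mu_i/\pi_i$ and $0<\eta<1$, open the network as follows.
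A customer leaving queue $1$ exits with probability $\eta$, and otherwise
follows $P$. External customers join queue $j$ at rate
$\eta\theta'\pi_1p_{1j}$. The flows are then $\theta'\pi_i$ for every $\eta$.
Let $\bar Q_\eta$ be the mean population. We let $\eta\to0$ with the network
fixed.

\smallskip
{\em First inequality.} Take $\theta'=\theta(m)m/(m+1)$ and slow down the open
network. Gather the first $m$ customers at queue $1$. Later arrivals wait
outside, and each of them in turn starts a {\em cycle}. During a cycle, the
network runs until one customer exits. Server $1$ is then stopped, the
waiting customer is admitted, and the cycle ends when all $m$ customers are
at queue $1$. Server $1$ stays stopped between cycles.

The cycle lengths are i.i.d.\ and independent of the arrival times. They are
thus the service times of an $M/G/1$ queue with arrival rate
$\eta\theta'\pi_1$, and the population is at most $m$ plus the content of
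this queue.

A cycle contains a geometric number $K$ of services at queue $1$, with mean
$1/\eta$. Each of them begins an excursion from queue $1$, the last being
completed by the admitted customer. The total amounts of work
$W_1,\dots,W_K$ of these excursions are i.i.d.\ with finite variance. The
cycle lasts at most $\sum_lW_l$, and its gathering phase at most
$m\max_lW_l=o(K)$. Hence $\eta$ times the cycle length converges in law,
together with its first two moments, to an exponential variable of rate
$\theta(m)\pi_1$. By the Pollaczek--Khinchine formula, the mean content of the
$M/G/1$ queue tends to $\theta'/(\theta(m)-\theta')=m$. So
$\limsup\bar Q_\eta\le2m$. Theorem~\ref{thm:low}, applied with the loads
$\rho_im/(m+1)$, gives the inequality.

\smallskip
{\em Second inequality.} It is trivial if some $\rho_i\ge1-1/m$. Otherwise take
$\theta'$ slightly larger than $\theta(m)$. For a large $T$, the closed network
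satisfies $\EE D_1(T)\le\theta'\pi_1T$ from every state with at most $m$
customers. Indeed, by Lemma~\ref{lem:mono} the initial residual service times
can be set to zero, which leaves finitely many cases.

Let $q_\eta$ be the stationary law of the population of the open network, and
let $k<m$. In equilibrium, the mean number of jumps from $k$ to $k+1$ in
$[0,T]$ is $\eta\theta'\pi_1Tq_\eta(k)$. It equals the mean number of jumps
from $k+1$ to $k$, which is $\eta$ times the mean number of departures from
queue $1$ that occur while the population is $k+1$. Outside an event of
probability $O(\eta)$, no customer enters or exits in $[0,T]$, and the network
evolves as the closed one. As $\EE D_1(T)^2$ is bounded uniformly in $\eta$,
we obtain
\[
 q_\eta(k)\le q_\eta(k+1)+O(\sqrt\eta),\qquad 0\le k<m.
\]
Hence $\liminf\bar Q_\eta\ge m/2$. Apply Theorem~\ref{thm:up}, let
$\theta'\downarrow\theta(m)$, and use $1-\rho_i\ge1/m$.
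\end{proof}

Consider a sequence of closed networks, the $n$-th having $n$ queues and
$m_n\to\infty$ customers. Let $r_{i,n}$ be the ratio of $\pi_i/\mu_i$ to its
maximum over $i$, and
\[
 M_n(t)=\sum_{i=1}^n\frac{t\,r_{i,n}}{1-t\,r_{i,n}},\qquad0<t<1.
\]
Following~\cite{FL}, a sequence $m_n^0$ is {\em strongly critical\/} if
$M_n(t)=O(m_n^0)$ for each $t<1$, and
\[
 \lim_{t\uparrow1}\liminf_{n\to\infty}\frac{M_n(t)}{m_n^0}
 =\lim_{t\uparrow1}\limsup_{n\to\infty}\frac{M_n(t)}{m_n^0}=g\in\{1,\infty\}.
\]
This notion involves only the routing and the mean service times. Let $u_n$
be the largest utilization in the $n$-th network. We call the sequence of
networks {\em saturated\/} if $u_n\to1$, and {\em non-saturated\/} if
$\limsup u_n<1$.

\begin{cor}\label{cor:crit}
Let~\ref{A1} and~\ref{A2} hold uniformly in $n$, and let $m_n^0$ be strongly
critical.
\begin{enumerate}
\item If $g=1$, the networks are non-saturated when $\limsup m_n/m_n^0<c$, and
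saturated when $\liminf m_n/(n+m_n^0)>C$.
\item If $g=\infty$, they are non-saturated when $m_n=O(m_n^0)$, and saturated
when $m_n/(n+m_n^0)\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
With $t_n=u_nm_n/(m_n+1)$, the bounds~\eqref{eq:closed} give
\begin{equation}\label{eq:tn}
 cM_n(t_n)\le m_n\le C\bigl(n+M_n(t_n)\bigr).
\end{equation}
Recall that $M_n$ is increasing. Along a subsequence where $u_n\to1$, the first
inequality yields $\liminf m_n/m_n^0\ge cg$. Along a subsequence where
$u_n\le t<1$, the second yields $m_n\le C(n+M_n(t))$.
\end{proof}

When the average of the $r_{i,n}$ stays away from $0$, we have $n=O(m_n^0)$.
The critical sequence of the exponential network then locates saturation,
up to a constant factor, for all service laws satisfying~\ref{A1}
and~\ref{A2}.

\section{On the necessity of the assumptions}\label{sec:ass}

Assumption~\ref{A2} cannot be dropped from Theorem~\ref{thm:low}. In a series
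of $n$ identical deterministic servers with load $\rho$, customers wait only
at the first one, so that $\bar Q\le n+1/(1-\rho)$.

Assumption~\ref{A1} may look too strong. Two moments suffice for one queue,
and slightly more for identical queues in series~\cite{Mar}. With unequal
loads, however, the critical exponent is $3$.

\begin{pro}\label{pro:three}
Let $S>0$ have mean $1$. Suppose that, for some $C_0$, the stationary mean
population is at most $C_0\sum1/(1-\rho_i)$ in every series of queues in which
all the $S_i$ have the law of $S$. Then $\sup_xx^3\,\PP(S>x)<\infty$.
\end{pro}

\begin{proof}
The case $n=1$ shows that $S$ has finite variance. Take arrivals of rate $1$
and $K\ge2$ queues of load $1/2$, followed by one queue of load $1-1/K$. By
Little's formula, the mean sojourn time is at most $3C_0K$.

Let $b_{i,j}$ be the service time of customer $-j$ at queue $i$, and $a_j$ the
time between the arrivals of customers $-j$ and $-j+1$. For $i\le K$ and
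$0\le j<K^2$, the sojourn time of customer $0$ is at least
\[
 b_{i,j}+\sum_{l=1}^j(b_{K+1,l}-a_l).
\]
The sum is a random walk with drift $-1/K$ and steps of bounded variance, so
its minimum over $j<K^2$ has mean $-O(K)$. The $b_{i,j}$ are $K^3$ independent
copies of $S/2$. If $K^3\PP(S>x)\ge1$, their maximum has mean at least $x/4$,
and therefore $x=O(K)$. When $\PP(S>x)>0$, take
$K=1+\lceil\PP(S>x)^{-1/3}\rceil$.
\end{proof}

\section{Applications}\label{sec:appl}

Assumptions~\ref{A1} and~\ref{A2} are in force.

\subsection{Networks with a limiting load profile}

As in~\cite{MY}, suppose that the empirical law of the $r_{i,n}$ converges
weakly to a probability $I$, and that $m_n/n\to d\in(0,\infty)$. For
exponential servers, the critical density is
\[
 d_{\rm cr}=\int\frac r{1-r}\,dI(r)\le\infty.
\]
We have $M_n(t)/n\to\int tr(1-tr)^{-1}dI(r)$. By~\eqref{eq:tn}, the networks
are non-saturated if $d<c\,d_{\rm cr}$, and saturated if
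$d>C(1+d_{\rm cr})$. Thus {\em saturation occurs at some finite density if,
and only if, $d_{\rm cr}<\infty$}, whatever the routing and the service laws.

\subsection{Balanced networks}

If $\pi_i/\mu_i$ does not depend on $i$, all servers have the same utilization
$\rho$. For exponential servers, $1-\rho=(n-1)/(m+n-1)$. In general,
\eqref{eq:closed} shows that, for $m\ge n\ge C$,
\[
 c\,\frac nm\le1-\rho\le C\,\frac nm.
\]
The constants are the same for a ring, a lattice, a complete graph, or
clusters joined by arbitrarily weak links.

\subsection{Capacity assignment}

In an open network, let a total spare capacity $\sum(\mu_i-\lambda_i)$ be given.
Kleinrock's rule~\cite{Kle} takes $\mu_i-\lambda_i$ proportional to
$\sqrt{\lambda_i}$, which minimizes $\sum1/(1-\rho_i)$. By~\eqref{eq:main}, it
also minimizes $n+\bar Q$ for general service laws, within a factor
independent of the network.

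\section{General remarks}\label{sec:rem}

The bounds of Theorems~\ref{thm:up} and~\ref{thm:low} have the same order as
soon as the average load is bounded below. When almost all queues are nearly
idle they differ by a term of order $n$, which we have not removed. For the
same reason, Corollary~\ref{cor:crit} is not sharp when $m_n^0=o(n)$.

We do not know whether the upper bound holds for tails of the exact order
$x^{-3}$.

Finally, the results concern the total population. It remains open whether
each queue satisfies $\EE Q_i\le C/(1-\rho_i)$ uniformly over all networks. The
convexity used here is a property of the sum and not of its terms.

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{pro:noise}}\label{app:noise}

Suppose that $Z$ is a stationary integrable process in $\RR^n$ with
\begin{equation}\label{eq:crit}
 Z(t)=Z(0)+X(t)+RL(t),\qquad dL_i\ge(2\lambda_iZ_i^--\delta_i)\,dt.
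\end{equation}
For $w\in\mathcal W$ we have $-Z_iw_i'\le2\lambda_iZ_i^-v_i$, so that
\begin{align*}
 \int w\cdot dX&=w(T)\cdot Z(T)-w(0)\cdot Z(0)-\int Z\cdot w'dt-\int v\cdot dL\\
 &\le|Z(T)|+|Z(0)|+\int v\cdot\delta\,dt.
\end{align*}
Therefore~\eqref{eq:crit} implies
\begin{equation}\label{eq:crit2}
 \Psi(X,\delta)\le2\EE|Z(0)|.
\end{equation}

\begin{proof}[Proof of (i)]
By (b), the rates may be taken equal to $2\lambda_ip_{ij}$. Let
$\theta_i=\kappa_i/32$. Let $Z$ be the stationary process of
Lemma~\ref{lem:pf}(ii), with $\pi=\bigotimes_i\pi_i$ and
\[
 \pi_i(z)\propto\begin{cases}2^z,&z\le0,\\e^{-\theta_iz},&z\ge0,\end{cases}
 \qquad\nu(1)=4,\qquad\nu(-k)=4\cdot2^{-k}\quad(k\ge1),
\]
the measure $\nu$ having no other mass. Since $R\lambda=\alpha$, we can write
$Z=Z(0)+X+RL$, where $X$ is the martingale of compensated jumps,
$dL_i=-\lambda_ig_i(Z_i)dt$, and
\[
 g_i(z)=\sum_yy\,\nu(y)\Bigl(\frac{\pi_i(z-y)}{\pi_i(z)}-1\Bigr).
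\]
The term $y=1$ is at most $4(e^{\theta_i}-1)\le8\theta_i$. The term $y=-k$ is at
most $4k^22^{-k}\theta_i$, and these bounds sum to $24\theta_i$. When $z=-k<0$,
this term equals $4k2^{-k}(1-2^k)\le-2k$. Hence $g_i(z)\le\kappa_i-2z^-$,
which gives~\eqref{eq:crit}. Moreover, $\EE|Z_i|\le C/\kappa_i$.

Since $\pi_i(z-1)/\pi_i(z)\ge1/2$, the moves with $y=1$ from $i$ to $j$ have
rate at least $2\lambda_ip_{ij}$ {\em in every state}. We can thus construct $Z$
so that each point of $\Pi_{ij}$ triggers such a move, with independent
randomness for the initial state and the remaining jumps. The compensated sum
of the remaining jumps is still a martingale when the $\Pi_{ij}$ are known in
advance. So $\EE[X|\Pi]=\sum(e_j-e_i)\wt\Pi_{ij}$, and we conclude
by~\eqref{eq:crit2} and (b).
\end{proof}

\begin{proof}[Proof of (ii)]
{\em Step 1.} Let $\Pi_i$ be independent Poisson processes of rates
$q\lambda_i$, with $q>0$, and let $x\ge1$. We show that
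\begin{equation}\label{eq:poisson}
 \Psi(\pm xR\wt\Pi,\delta)=x\Psi(\pm R\wt\Pi,\delta/x)
 \le2\bigl(x^2q+x^{3/2}q^{1/2}\bigr)\sum_i1/\kappa_i.
\end{equation}

For the minus sign, let $Z$ be a stationary Jackson network with arrival rates
$q\alpha_i$. Its services are driven by Poisson clocks $\Pi'_i$, of rates
$(q+\kappa_i/x)\lambda_i$, which contain the $\Pi_i$. Then
$\EE Z_i=xq/\kappa_i$. If $D$ counts the departures,
\[
 Z=Z(0)+M+q\alpha t-RD,\qquad dD\le d\Pi',
\]
where $M$ is the centred noise of the arrivals and routing decisions, and
$\EE[M|\Pi,\Pi']=0$. So~\eqref{eq:crit} holds with $X=M-R\wt\Pi'$ and
$\delta/x$ in place of $\delta$. Condition on $\Pi$ and use~\eqref{eq:crit2}.

For the plus sign, put $\bar q=q+\sqrt{q/x}$ and define $r_i$ by
$\bar qr_i=\max(q,\bar q-\kappa_i/x)$. Let $Z$ be the stationary process of
Lemma~\ref{lem:pf}(i), run at speed $\bar q$. For $i\ge1$ its clock $\Pi_i'$
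has rate $\bar qr_i\lambda_i\ge q\lambda_i$, and we let it contain $\Pi_i$.
Let $D_i$ count the steps out of $i$ made by all the stopped routing chains.
Each jump of $Z$ is a telescoping sum over such steps, so that
\[
 Z=Z(0)+M-\bar q\alpha t+RD,\qquad dD\ge d\Pi',
\]
where again $\EE[M|\Pi,\Pi']=0$. Since $\bar q(1-r_i)\le\kappa_i/x$,
\eqref{eq:crit} holds with $X=M+R\wt\Pi'$ and $\delta/x$. Finally,
\[
 \EE Z_i=\frac{r_i}{1-r_i}\le\max\Bigl(\sqrt{xq},\frac{x\bar q}{\kappa_i}\Bigr)
 =\frac{xq+\sqrt{xq}}{\kappa_i},
\]
and~\eqref{eq:poisson} follows.

\smallskip
{\em Step 2.} Suppose that $\|\eta_{i,k}\|\le x$ and
$\sum_k\EE\eta_{i,k}\le xq\lambda_i\,dt$. Given $\eta=\eta_{i,k}$, draw a
measure $B$, equal to $0$ or to one unit atom, with $\EE[B|\eta]=\eta/x$. Since
$\|\EE B\|\le1$, the law of a Poisson process with mean measure $\EE B$ is at
least $e^{-1}$ times the law of $B$. So there is such a Poisson process
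$\Pi_{i,k}$ which equals $B$ on an independent event of probability $1/e$, and
is otherwise drawn independently. It satisfies
\[
 \EE[\Pi_{i,k}-\EE\Pi_{i,k}\,|\,\eta]=\frac{\eta-\EE\eta}{ex}.
\]
Superpose these processes over $k$, and add independent points to reach the
rate $q\lambda_i$. By (b), $\Psi(\pm R\xi,\delta)$ is at most $e$ times the
right side of~\eqref{eq:poisson}.

\smallskip
{\em Step 3.} In general, split each $\eta_{i,k}$ according to whether its mass
lies in $[0,1]$ (class $x=1$) or in $(x/2,x]$, $x=2,4,8,\dots$
By~\eqref{eq:eta}, Step 2 applies to class $x$ with
$q=2^{2+\beta}C_0x^{-3-\beta}$. Allot $\omega_x\delta$ to this class, where
$\omega_x\propto x^{-\beta/4}$ and $\sum\omega_x=1$. The mean variations of the
classes are summable, so subadditivity extends to this countable sum. It
remains to note that $\sum_x(x^{-1-\beta}+x^{-\beta/2})/\omega_x<\infty$.
\end{proof}

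\subsection{Proof of Proposition~\ref{pro:ref}}\label{app:ref}

For $V:\NN^n\to\RR$, let $\nabla_jV(z)=V(z+e_j)-V(z)$, so that
$\nabla_0V=0$. Let $\mathcal K$ be the cone of functions such that, at every
$z$,
\[
 \nabla V\ge P\nabla V\qquad\text{and}\qquad
 \mathcal H=(\nabla_i\nabla_jV)_{i,j\ge1}\ \text{is positive semidefinite}.
\]
The first condition implies $\nabla V\ge0$.

\begin{lem}\label{lem:cone}
For any open Jackson network $Z$, the function
$V_t(z)=\EE[\,|Z(T)|\mid Z(t)=z]$ belongs to $\mathcal K$.
\end{lem}

\begin{proof}
The cone contains $|z|$ and is closed under shifts and pointwise limits. By
uniformization, it suffices to show that it is stable under the service
operators
\[
 T_iV(z)=\begin{cases}\sum_{j=0}^np_{ij}V(z-e_i+e_j),&z_i>0,\\V(z),&z_i=0.\end{cases}
\]
At a point with $z_i>0$, the gradient and the Hessian of $T_iV$ are averages of
those of $V$. Let $z_i=0$. The gradient of $T_iV$ is obtained from $\nabla V$ by
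lowering the $i$-th coordinate to $(P\nabla V)_i$, which preserves the first
condition. Let $E$ be the linear map sending $e_i$ to $\sum_jp_{ij}e_j$ and
fixing the other unit vectors. A direct expansion shows that the Hessian of
$T_iV$ at $z$ is
\[
 E^{\mathsf T}\mathcal H(z)E+
 \Bigl[\sum_{j=0}^np_{ij}\,(\nabla V-P\nabla V)_i(z+e_j)\Bigr]e_ie_i^{\mathsf T},
\]
which is positive semidefinite.
\end{proof}

\begin{lem}\label{lem:convex}
Let $V\in\mathcal K$.
\begin{enumerate}
\item $V$ is convex along each direction $e_j-e_k$, $0\le j,k\le n$.
\item $V(z\pm\sum_{l\le B}e_{j_l})\le B^{-1}\sum_{l\le B}V(z\pm Be_{j_l})$,
whenever the right side is defined.
\item Let $K$ have law $(p_{ij})_{j\ge0}$. Let $K'$ be, independently, the first
point of a set containing $0$ that the routing chain from $i$ visits after at
least one step. Then $\EE V(z+e_K)\ge\EE V(z+e_{K'})$. If $z-e_{K'}\ge0$ a.s.,
then also $\EE V(z+e_K-e_{K'})\ge V(z)$.
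\end{enumerate}
\end{lem}

\begin{proof}
(i) The second difference is $\mathcal H_{jj}+\mathcal H_{kk}-2\mathcal H_{jk}$,
where entries with an index $0$ vanish.

(ii) While two distinct values occur among the $j_l$, transfer one unit of
multiplicity between them, in a fair random direction. By (i), the mean of
$V$ does not decrease. The multiplicities form a bounded martingale. It ends
with all indices equal to one value, chosen with probability proportional to
its initial multiplicity.

(iii) The function $j\mapsto\nabla_jV(z)$ is superharmonic off $0$, so the first
claim follows by optional stopping. Apply it at $z-e_{K'}$. If $K''$ is an
independent copy of $K'$, this gives
$\EE V(z+e_K-e_{K'})\ge\EE V(z+e_{K''}-e_{K'})$. By symmetry and (i), the
right side is at least $V(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ref}]
Let $V_t$ be the function of Lemma~\ref{lem:cone} for the Jackson network with
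routing $P$, arrival rates $N\alpha_i$ and service rates $N\mu_i(1+2\eps_i)$.
Let $B=Nx$. Take independent variables $K_{i,l}$ with law $(p_{ij})_{j\ge0}$,
and $G_i$ with law $(1-r_i)r_i^k$, $k\ge0$, where
\[
 \frac{r_i}{1-r_i}=\frac{8\gamma x}{\eps_i}\ge1.
\]
For integers $0\le\ell_i\le NL_i$, put
\[
 Z=Nq+BG+\sum_i\Bigl[(NL_i-\ell_i)e_i+\sum_{l\le\ell_i}e_{K_{i,l}}\Bigr],
 \qquad h(\ell)=\EE V_t(Z).
\]
Define $f_t(q,\ell/N)=h(\ell)$, and extend it by linear interpolation in each
$y_i$. It suffices to check the four properties at the points $y=\ell/N$.

\smallskip
(i) The difference $h(\ell)-h(\ell+e_i)$ is an average of
$(\nabla V_t-P\nabla V_t)_i$. The second difference in $\ell_i$ is an average of
the quadratic form $\mathcal H$ at the vector $e_i-\sum_jp_{ij}e_j$. Both are
nonnegative.

\smallskip
(ii) Passing from $(q,\ell)$ to $(q-e_i+e_j,\ell-Ne_i)$ replaces $N$ of the
vectors $e_{K_{i,l}}$ by $Ne_j$. Apply Lemma~\ref{lem:convex}(ii).

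\smallskip
(iv) The first bound follows from $V_T(z)=|z|$. Next, $f_0\ge V_0(0)$, which
tends to $\sum_i(1-\eps_i)/(3\eps_i)$ by Jackson's formula.

\smallskip
(iii) Average the backward equation of $V_t$ at $Z$, noting that all $Z_i\ge1$.
By convexity along $e_i$, we have $V_t(Z+Ne_i)-V_t(Z)\ge N\nabla_iV_t(Z)$. So
the left side of (iii) is at least
\[
 \sum_i\mu_i(1+2\eps_i)\,d_i,\qquad d_i:=N[h(\ell)-h(\ell+e_i)].
\]
It remains to prove that
\begin{equation}\label{eq:key}
 \gamma\sum_i\mu_i\Delta_i^Bh(\ell)\le\sum_i\mu_i\eps_id_i.
\end{equation}

The law of $G$ is invariant for the process of Lemma~\ref{lem:pf}(i), and also
for the Jackson network with arrival rates $\alpha_i$ and service rates
$\lambda_i/r_i$. Apply both generators to $V_t(Z)$, seen as a function of $G$,
and add. With $r_0=1$, this gives
\begin{equation}\label{eq:gen}
 \sum_{i=0}^n\lambda_i\bigl(r_ia_i+b_i/r_i\bigr)=0,
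\end{equation}
where
\begin{align*}
 a_i&=\EE\bigl[V_t(Z+Be_i-Be_{K'_i(G)})-V_t(Z)\bigr],\\
 b_i&=\EE\bigl[\ind{G_i>0}\bigl(V_t(Z-Be_i+Be_{K_i})-V_t(Z)\bigr)\bigr].
\end{align*}
Here $K_i$ has law $(p_{ij})_{j\ge0}$, and the indicator is $1$ for $i=0$.

For $i=0$, parts (i) and (iii) of Lemma~\ref{lem:convex} yield
\[
 a_0+b_0\ge B\,\EE\bigl[\nabla_{K_0}V_t(Z)-\nabla_{K'_0(G)}V_t(Z)\bigr]\ge0.
\]

Let $i\ge1$ and condition on $G$. Raising $\ell_i$ by $B$ routes $B$ customers
of queue $i$ independently. This does not increase the mean of $V_t$ and, by
Lemma~\ref{lem:convex}(ii), gives no more than routing them together. The
first fact covers the case $G_i=0$ and the second the case $G_i>0$, so
\[
 b_i\ge h(\ell+Be_i)-h(\ell).
\]

For $a_i$, write $Z+Be_i=\check Z+\sum_{l\le B}e_{K^{(l)}}$. Here $\check Z$ is
the state associated with $\ell-Be_i$, and the $K^{(l)}$ are the last $B$ of
the $K_{i,l}$ in use. Note that $\check Z\ge B(G+e_i)$. Let $K'^{(l)}$ be
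conditionally independent copies of $K'_i(G)$. By Lemma~\ref{lem:convex}(ii),
followed by $B$ applications of Lemma~\ref{lem:convex}(iii),
\[
 \EE V_t(Z+Be_i-Be_{K'_i(G)})
 \ge\EE V_t\Bigl(\check Z+\sum_{l\le B}(e_{K^{(l)}}-e_{K'^{(l)}})\Bigr)
 \ge\EE V_t(\check Z).
\]
Thus $a_i\ge h(\ell-Be_i)-h(\ell)$.

Insert these three bounds into~\eqref{eq:gen} and use the convexity of $h$ in
$\ell_i$:
\[
 \sum_{i\ge1}\lambda_ir_i\,\Delta_i^Bh(\ell)
 \le\sum_{i\ge1}\lambda_i\Bigl(\frac1{r_i}-r_i\Bigr)[h(\ell)-h(\ell+Be_i)]
 \le\sum_{i\ge1}\mu_i\Bigl(\frac1{r_i}-r_i\Bigr)x\,d_i.
\]
Since $\lambda_ir_i\ge\mu_i/4$ and $1/r_i-r_i\le\eps_i/(4\gamma x)$,
inequality~\eqref{eq:key} follows.
\end{proof}

\end{document}
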